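\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem*{problem}{Problem}
\theoremstyle{remark}
\newtheorem{rmk}[prop]{Remark}
\numberwithin{equation}{section}

\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\Qbar}{\overline{\mathbb{Q}}}
\newcommand{\al}{\alpha}
\newcommand{\ord}{\operatorname{ord}}

\title[Exceptional points]{Exceptional points of the $t$-metric Mahler measure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The $t$-metric Mahler measure $m_t(\al)$ is the least $\ell^t$ norm of the vector of Mahler measures in a factorization of the algebraic number $\al$. The values of $t$ at which the optimal factorization is forced to change are called exceptional, and Samuels asked whether their number is unbounded as $\al$ varies. We prove that it is. We evaluate $m_t(p^a/q^b)$ for all primes $p\neq q$, all positive exponents and all $t$, and we read off the exceptional points from the continued fraction of $\log q/\log p$. We also show that the largest number of exceptional points of a rational number with $n$ prime factors lies between two exponential functions of $n$.
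\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Background}
Let $\al\in\Qbar^\times$ have minimal polynomial $s\prod_{i=1}^d(x-\al^{(i)})$ over $\bZ$, with $s>0$. Its logarithmic Mahler measure is
\[
 m(\al)=\log s+\sum_{i=1}^d\log\max\{1,|\al^{(i)}|\}.
\]
Lehmer's problem \cite{L} asks whether the positive values of $m$ are bounded away from zero. The function $m$ is not subadditive on products, and Dubickas and Smyth \cite{DS} replaced it by its largest subadditive minorant, the \emph{metric Mahler measure}. This turns Lehmer's problem into the question of whether a certain metric space is discrete. Fili and Samuels \cite{FS} studied an ultrametric variant, and Samuels \cite{S1,S2} placed both constructions in the family of \emph{$t$-metric Mahler measures}
\begin{equation}\label{eqn:mt}
 m_t(\al)=\inf_{\al=\al_1\cdots\al_r}\bigg(\sum_{i=1}^r m(\al_i)^t\bigg)^{1/t},\qquad t>0.
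\end{equation}
Here $r$ is arbitrary and the $\al_i$ range over $\Qbar^\times$. The metric measure is the case $t=1$, and the ultrametric measure corresponds to $t=\infty$.

A number $t>0$ is \emph{standard} for $\al$ if a single factorization attains the infimum in \eqref{eqn:mt} throughout a neighborhood of $t$, and it is \emph{exceptional} otherwise. Each $\al$ has only finitely many exceptional points (see \cite{S2,S4}), so their number measures how complicated the function $t\mapsto m_t(\al)$ is. The following question is the subject of \cite{S4}.

\begin{problem}[Samuels]
Are there algebraic numbers with arbitrarily many exceptional points?
\end{problem}

Work on this problem has concentrated on rational $\al$, for which Jankauskas and Samuels \cite{JS} proved that rational factors suffice in \eqref{eqn:mt}. For certain numbers $p^a/q^b$, with $p$ and $q$ prime, Samuels \cite{S3} related the optimal factors to the best approximations of $\log q/\log p$. In \cite{S4} he took consecutive Fibonacci numbers for $a$ and $b$. He formulated a conjecture about the resulting measures, showed that it would give a positive answer to the problem, and verified a range of cases with the help of a computer. To our knowledge no unconditional answer has been given.

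\subsection{Main results}
Our first theorem evaluates $m_t(p^a/q^b)$ with no restriction on the primes or the exponents. Since $m_t(\al^{-1})=m_t(\al)$, we may suppose that $p<q$. Put
\[
 \xi=\frac{\log q}{\log p},\qquad c=\lfloor\xi\rfloor\geq 1,
\]
and note that $\xi$ is irrational. For $v=(x,y)$ with $x,y\geq0$ we write
\[
 |v|=\max\{x\log p,\ y\log q\},
\]
so that $|v|=m(p^x/q^y)$ when $x$ and $y$ are integers. If $v\neq0$, we call $x/y\in[0,\infty]$ the \emph{ratio} of $v$.

The Stern--Brocot algorithm for $\xi$ starts from $L_0=(0,1)$ and $R_0=(1,0)$. Given $L_k$ and $R_k$, it forms $M_k=L_k+R_k$ and sets
\[
 (L_{k+1},R_{k+1})=
 \begin{cases}
  (M_k,R_k)&\text{if the ratio of $M_k$ is less than $\xi$},\\
  (L_k,M_k)&\text{otherwise}.
 \end{cases}
\]
Let $N_k\in\{L_k,R_k\}$ be the vector discarded at this step. Let $I_k$ be the open interval between the ratios of $L_k$ and $R_k$. These intervals are nested, they contain $\xi$, and $I_0=(0,\infty)$. We shall see in Lemma \ref{lemma:thresholds} that for $k\geq c$ the equation
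\[
 |M_k|^t=|L_k|^t+|R_k|^t
\]
has a unique positive solution $t_k$, and that $t_c>t_{c+1}>\cdots>1$. For $0\leq k<c$ we put $t_k=\infty$. The parameter $t$ itself is always finite.

\begin{thm}\label{thm:two-primes}
Let $p<q$ be primes, let $a$ and $b$ be positive integers, and put $\al=p^a/q^b$. Let $n$ be the number of indices $k\geq0$ with $a/b\in I_k$.
\begin{enumerate}
 \item If $c\leq k<n$ and $t_k\leq t\leq t_{k-1}$, then
 \[
  m_t(\al)^t=x|L_k|^t+y|R_k|^t,\quad\text{where}\quad (a,b)=xL_k+yR_k.
 \]
 \item If $1\leq t\leq t_{n-1}$, then
 \[
  m_t(\al)^t=x|M_{n-1}|^t+y|N_{n-1}|^t,\quad\text{where}\quad (a,b)=xM_{n-1}+yN_{n-1}.
 \]
 \item The exceptional points of $\al$ are the numbers $t_k$ with $c\leq k<n$, together with the number $1$ if $(a,b)\neq M_{n-1}$.
\end{enumerate}
\end{thm}

The coefficients $x$ and $y$ are nonnegative integers, so each formula exhibits an optimal factorization. In the remaining range $0<t\leq1$ one has $m_t(\al)=m(\al)$ for every rational $\al$.

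When more primes are allowed, the number of exceptional points can be much larger. Let $E(n)$ be the supremum of this number over all fractions $\pm a/b$ in lowest terms such that $ab$ has at most $n$ prime factors, counted with multiplicity. We determine the order of magnitude of $\log E(n)$.

\begin{thm}\label{thm:growth}
For every $n\geq3$,
\[
 2^{\lfloor (n-3)/6\rfloor}-1\leq E(n)<2^{11n}.
\]
\end{thm}

We have not tried to optimize either constant. The lower bound follows from a more precise statement, in which the position of the exceptional points is also prescribed.

\begin{thm}\label{thm:many}
Let $J\subset(1,\infty)$ be a nonempty open interval and let $k\geq1$. There are distinct primes $p_1,\dots,p_{6k},q_1,q_2,q_3$ such that
\[
 \frac{p_1p_2\cdots p_{6k}}{q_1q_2q_3}
\]
has at least $2^k-1$ exceptional points in $J$.
\end{thm}

\subsection{Applications to Samuels' problem}
Each of the theorems above answers the problem in the affirmative. Theorem \ref{thm:two-primes} gives exact counts, and it shows that the primes $2$ and $3$ are enough.

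\begin{thm}\label{thm:counts}
Let $p<q$ be primes, and let $\log q/\log p=[a_0;a_1,a_2,\dots]$.
\begin{enumerate}
 \item If $a/b=[a_0;a_1,\dots,a_r]$ in lowest terms, then $p^a/q^b$ has exactly $a_1+\cdots+a_r$ exceptional points.
 \item Every nonnegative integer is the number of exceptional points of $p^a/q^b$ for some positive integers $a$ and $b$.
\end{enumerate}
\end{thm}

\begin{proof}
The ratio of $M_j$ lies in $I_k$ if and only if $k\leq j$. By Theorem \ref{thm:two-primes}, the choice $(a,b)=M_j$ with $j\geq c-1$ therefore gives exactly $j+1-c$ exceptional points. This proves (2). The convergent $[a_0;a_1,\dots,a_r]$ is the ratio of $M_j$ for $j=a_0+\cdots+a_r-1$ (see \cite[\S6.7]{GKP}), and $c=a_0$. This proves (1).
\end{proof}

For instance, $19/12=[1;1,1,2,2]$ is a convergent of $\log3/\log2$, so $2^{19}/3^{12}$ has six exceptional points. The theorem also covers the Fibonacci exponents of \cite{S4}. Let $h_1=h_2=1$ and $h_{j}=h_{j-1}+h_{j-2}$, and let $j\geq2$. If the first $j-1$ partial quotients of $\log q/\log p$ equal $1$, then $p^{h_j}/q^{h_{j-1}}$ has exactly $j-2$ exceptional points.

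Section \ref{sect:prelim} reduces the computation of $m_t$ on $\bQ^\times$ to a finite problem about partitions. In Section \ref{sect:two} we construct a convex minorant of $m^t$ and use it to prove Theorem \ref{thm:two-primes}. Theorems \ref{thm:growth} and \ref{thm:many} are proved in Section \ref{sect:growth}, which does not depend on Section \ref{sect:two}.

\section{Preliminary lemmas}\label{sect:prelim}

\subsection{Descent to rational factors}
From now on we write
\[
 F_\al(t)=m_t(\al)^t.
\]
Since $m(-1)=0$, the sign of $\al$ plays no role. The reduction to rational factors is due to Jankauskas and Samuels \cite{JS}. We include a short proof, which averages a factorization over its Galois conjugates.

\begin{lemma}\label{lemma:descent}
Let $a$ and $b$ be coprime positive integers and let $t>0$. Then
\[
 F_{a/b}(t)=\min\sum_{i=1}^r\big(\log\max\{a_i,b_i\}\big)^t,
\]
where the minimum is over all $r$ and all factorizations $a=a_1\cdots a_r$ and $b=b_1\cdots b_r$ into positive integers.
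\end{lemma}

\begin{proof}
Terms with $a_i=b_i=1$ contribute nothing, so the sum takes finitely many values. As $m(a_i/b_i)=\log\max\{a_i,b_i\}$, the left side is at most the right side.

Conversely, let $a/b=\al_1\cdots\al_r$ with $\al_i\in\Qbar^\times$. Suppose that the minimal polynomial of $\al_i$ over $\bZ$ has degree $d_i$, leading coefficient $s_i>0$, and constant term $\pm u_i$ with $u_i>0$. Then $m(\al_i)\geq\log\max\{u_i,s_i\}$. Taking the norm from a number field containing all the $\al_i$, we obtain
\[
 \ord_\ell(a/b)=\sum_{i=1}^r\frac{\ord_\ell u_i-\ord_\ell s_i}{d_i}
\]
for every prime $\ell$. Hence $a$ divides $u_1\cdots u_r$ and $b$ divides $s_1\cdots s_r$. We may therefore write $a=\prod a_i$ and $b=\prod b_i$ with $a_i\mid u_i$ and $b_i\mid s_i$. For this choice $\log\max\{a_i,b_i\}\leq m(\al_i)$ for every $i$.
\end{proof}

It is convenient to restate the lemma. Let $P$ and $Q$ be disjoint finite sets, and let $w$ be a positive weight function on $P\cup Q$, extended additively to subsets. For a partition $\pi$ of $P\cup Q$ into nonempty blocks, put
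\begin{equation}\label{eqn:fpi}
 f_\pi(w,t)=\sum_{B\in\pi}\max\{w(B\cap P),\,w(B\cap Q)\}^t.
\end{equation}
Suppose that $P$ and $Q$ index the prime factors of $a$ and $b$ with multiplicity, and that $w$ assigns to each prime its logarithm. Then Lemma \ref{lemma:descent} says that
\begin{equation}\label{eqn:min}
 F_{a/b}(t)=\min_\pi f_\pi(w,t).
\end{equation}

\begin{cor}\label{cor:small-t}
If $\al\in\bQ^\times$ and $0<t\leq1$, then $F_\al(t)=m(\al)^t$.
\end{cor}

\begin{proof}
The maxima in \eqref{eqn:fpi} add up to at least $\max\{w(P),w(Q)\}=m(\al)$, and $x\mapsto x^t$ is increasing and subadditive on $[0,\infty)$. So the trivial factorization is optimal.
\end{proof}

\subsection{Exponential sums}
By an \emph{exponential sum with $r$ terms} we mean a function $t\mapsto\sum_{i=1}^r\gamma_iA_i^t$ with $\gamma_i\in\bR$ and $A_i>0$. Unless it vanishes identically, such a function has at most $r-1$ real zeros, counted with multiplicity. This familiar fact follows by induction from Rolle's theorem.

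\begin{lemma}\label{lemma:analytic}
Let $\al\in\bQ^\times$. A point is standard for $\al$ if and only if $F_\al$ is real analytic there. On an open interval containing no exceptional point, $F_\al$ coincides with a single function $f_\pi(w,\cdot)$.
\end{lemma}

\begin{proof}
Near a standard point $F_\al$ is an exponential sum, so it is analytic. Now suppose that $F_\al$ is analytic on an open interval $U$. By \eqref{eqn:min}, some $f_\pi(w,\cdot)$ agrees with $F_\al$ at infinitely many points of a compact subinterval of $U$. The two functions then agree on all of $U$, and every point of $U$ is standard.
\end{proof}

\section{Quotients of two prime powers}\label{sect:two}

\subsection{The thresholds $t_k$}
We keep the notation of Theorem \ref{thm:two-primes}. Let $C_k$ be the closed cone spanned by $L_k$ and $R_k$, and let $D_k$ be the closed cone spanned by $M_k$ and $N_k$. Thus $C_0$ is the first quadrant and $C_k=C_{k+1}\cup D_k$. Each of these cones is spanned by a basis of $\bZ^2$. The cone $D_k$ lies on one side of the ray of ratio $\xi$, so $|\cdot|$ is linear on $D_k$.

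For $k\leq c$ we have $L_k=(k,1)$ and $R_k=(1,0)$. For $k>c$ all coordinates of $L_k$ and $R_k$ are positive. The length of $I_k$ is then the reciprocal of the product of their second coordinates, and this tends to $0$. Since $\xi$ is irrational, it follows that every integer vector in $C_0$ lies in some $D_k$, and that the number $n$ in Theorem \ref{thm:two-primes} is finite.

Define
\[
 \Delta_k(t)=|M_k|^t-|L_k|^t-|R_k|^t.
\]
The monotonicity in the next lemma is an analogue, for the convex function $|\cdot|^t$, of Conway's climbing lemma for binary quadratic forms \cite{Co}.

\begin{lemma}\label{lemma:thresholds}
The functions $\Delta_k$ have the following properties on $(0,\infty)$.
\begin{enumerate}
 \item If $k<c$, then $\Delta_k$ is negative.
 \item If $k\geq c$, then $\Delta_k$ has a unique zero $t_k$. We have $t_k>1$ and $\Delta_k'(t_k)>0$.
 \item The sequence $(t_k)_{k\geq c}$ is strictly decreasing and tends to $1$.
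\end{enumerate}
In particular, for every $k\geq0$ we have $\Delta_k(t)\leq0$ when $t\leq t_k$, and $\Delta_k(t)\geq0$ when $t\geq t_k$.
\end{lemma}

\begin{proof}
(1) In this case $|M_k|=|L_k|=\log q$.

(2) We first check that $|M_k|>\max\{|L_k|,|R_k|\}$. For $k=c$ this says that $(c+1)\log p>\log q$, and for $k>c$ it holds because all the coordinates are positive. Hence
\[
 \frac{\Delta_k(t)}{|M_k|^t}=1-\bigg(\frac{|L_k|}{|M_k|}\bigg)^t-\bigg(\frac{|R_k|}{|M_k|}\bigg)^t
\]
has positive derivative and tends to $1$ as $t\to\infty$. The maximum defining $|L_k|$ is attained only in the second coordinate, and the one defining $|R_k|$ only in the first. Therefore $|M_k|<|L_k|+|R_k|$, that is, $\Delta_k(1)<0$. The claim follows.

(3) Let $k\geq c$ and $t>1$. Write $N=N_k$, and let $K$ be the other one of $L_k,R_k$. Then $M_k=N+K$ and $M_{k+1}=N+2K$, so
\[
 \Delta_{k+1}(t)-\Delta_k(t)=|N+2K|^t-2|N+K|^t+|N|^t.
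\]
We have $|N+2K|+|N|\geq2|N+K|$ by the triangle inequality, and also $|N|<|N+K|\leq|N+2K|$. Since $x\mapsto x^t$ is increasing and strictly convex, the displayed difference is positive. Taking $t=t_k$ gives $\Delta_{k+1}(t_k)>0$, and so $t_{k+1}<t_k$.

To find the limit, write $\{L_k,R_k\}=\{u,v\}$ with $|u|\geq|v|$ and $v=(x,y)$, and put
\[
 \theta_k=\frac{\min\{x\log p,\ y\log q\}}{|v|}.
\]
Then $\theta_k\to1$, because the intervals $I_k$ shrink to $\xi$. Moreover $|M_k|\geq|u|+\theta_k|v|$. For fixed $t>1$ we obtain
\[
 |M_k|^t\geq|u|^t+t\theta_k|u|^{t-1}|v|\geq|u|^t+t\theta_k|v|^t.
\]
Thus $\Delta_k(t)>0$ as soon as $t\theta_k>1$, and $t_k<t$ for all large $k$.
\end{proof}

\subsection{Construction of a convex minorant}
To show that a factorization is optimal, it is enough to find a subadditive function which lies below $m^t$ and whose value at $\al$ equals the cost of that factorization. This is the extremal property of metric heights from \cite{DS}. The corresponding property for homogeneous minorants was studied by Fili and Miner \cite{FM}. In our situation a homogeneous minorant can be written down explicitly.

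Fix $t>1$. By Lemma \ref{lemma:thresholds} there is an index $k\geq c$ with
\begin{equation}\label{eqn:range}
 t_k\leq t\leq t_{k-1},
\end{equation}
and we fix any such index. The cones $D_0,\dots,D_{k-1},C_k$ subdivide $C_0$. Their edges are spanned by $L_0,R_0,M_0,\dots,M_{k-1}$. We list these vectors as $v_0,\dots,v_{k+1}$ in order of increasing ratio. Let $\Phi:C_0\to\bR$ be the function which is linear on each cone of the subdivision and satisfies
\[
 \Phi(v_j)=|v_j|^t\qquad(0\leq j\leq k+1).
\]

\begin{prop}\label{prop:convex}
We have $\Phi(u+v)\leq\Phi(u)+\Phi(v)$ for all $u,v\in C_0$.
\end{prop}

\begin{proof}
We claim that for $1\leq j\leq k$ there is a positive integer $\nu_j$ with
\[
 v_{j-1}+v_{j+1}=\nu_jv_j,
\]
and that $\nu_j\geq2$ unless $v_j=M_{k-1}$. To see this, insert the vectors $M_0,\dots,M_{k-1}$ one at a time. A new vector is the sum of its two neighbors, so its coefficient is $1$. Its insertion raises by $1$ the coefficient of each neighbor other than $L_0$ and $R_0$. Since $M_{i+1}$ is inserted next to $M_i$, the claim follows.

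The linear form which agrees with $\Phi$ at $v_{j-1}$ and $v_j$ takes the value $\nu_j\Phi(v_j)-\Phi(v_{j-1})$ at $v_{j+1}$. Hence $\Phi$ is convex across the ray of $v_j$ if and only if
\begin{equation}\label{eqn:local}
 |v_{j-1}|^t+|v_{j+1}|^t\geq\nu_j|v_j|^t.
\end{equation}
If $v_j=M_{k-1}$, this inequality reads $\Delta_{k-1}(t)\leq0$, which holds by \eqref{eqn:range}. Otherwise $\nu_j\geq2$. The convexity of $x\mapsto x^t$ and the triangle inequality then give
\[
 |v_{j-1}|^t+|v_{j+1}|^t\geq2\bigg(\frac{|v_{j-1}|+|v_{j+1}|}{2}\bigg)^t\geq2\Big(\frac{\nu_j}{2}\Big)^t|v_j|^t\geq\nu_j|v_j|^t.
\]
So \eqref{eqn:local} holds for every $j$. The restriction of $\Phi$ to the segment from $L_0$ to $R_0$ is therefore piecewise linear and convex at each break point, and hence is convex. As $\Phi$ is positively homogeneous, it is subadditive.
\end{proof}

\begin{prop}\label{prop:minorant}
We have $\Phi(v)\leq|v|^t$ for every $v\in C_0\cap\bZ^2$.
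\end{prop}

\begin{proof}
Equality holds for $L_0$, $R_0$ and the $M_i$ with $i<k$. For $i\geq k$ we have $t\geq t_k\geq t_i$, so $\Delta_i(t)\geq0$. The vectors $L_i$ and $R_i$ occur among $L_0,R_0,M_0,\dots,M_{i-1}$, and by induction on $i$ we get
\[
 \Phi(M_i)\leq\Phi(L_i)+\Phi(R_i)\leq|L_i|^t+|R_i|^t\leq|M_i|^t.
\]

An arbitrary $v\in C_0\cap\bZ^2$ lies in some $D_i$, so $v=xM_i+yN_i$ with integers $x,y\geq0$. Since $x\mapsto x^t$ is superadditive and $|\cdot|$ is linear on $D_i$,
\[
 \Phi(v)\leq x|M_i|^t+y|N_i|^t\leq\big(x|M_i|+y|N_i|\big)^t=|v|^t.\qedhere
\]
\end{proof}

\subsection{Explicit values and proof of Theorem \ref{thm:two-primes}}

\begin{prop}\label{prop:value}
For all integers $a,b\geq0$ we have $F_{p^a/q^b}(t)=\Phi(a,b)$.
\end{prop}

\begin{proof}
By Lemma \ref{lemma:descent}, the left side is the least value of $\sum|u_i|^t$ over all decompositions $(a,b)=\sum u_i$ with $u_i\in C_0\cap\bZ^2$. For any such decomposition, Propositions \ref{prop:convex} and \ref{prop:minorant} give
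\[
 \Phi(a,b)\leq\sum\Phi(u_i)\leq\sum|u_i|^t.
\]
On the other hand, $(a,b)$ lies in the cone spanned by some $v_j$ and $v_{j+1}$. These vectors form a basis of $\bZ^2$, so $(a,b)=xv_j+yv_{j+1}$ with integers $x,y\geq0$. The decomposition into $x$ copies of $v_j$ and $y$ copies of $v_{j+1}$ has cost $\Phi(a,b)$.
\end{proof}

\begin{rmk}
Since $\Phi$ is homogeneous, the numbers $\al=p^a/q^b$ satisfy $m_t(\al^r)=r^{1/t}m_t(\al)$ for all $t>1$ and all positive integers $r$.
\end{rmk}

\begin{proof}[Proof of Theorem \ref{thm:two-primes}]
Put $v=(a,b)$. By the definition of $n$, the vector $v$ is interior to $C_k$ exactly when $k<n$. In particular $v\in D_{n-1}$, and $v$ is not a multiple of $N_{n-1}$.

Part (1) is Proposition \ref{prop:value}, because $\Phi$ is linear on $C_k$. If $1<t\leq t_{n-1}$, we can choose the index in \eqref{eqn:range} to be at least $n$. Then $\Phi$ is linear on $D_{n-1}$, which gives (2) for $t>1$. For $t=1$, part (2) follows from Corollary \ref{cor:small-t} and the linearity of $|\cdot|$ on $D_{n-1}$.

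By (1), (2) and Corollary \ref{cor:small-t}, the only possible exceptional points are $1$ and the $t_k$ with $c\leq k<n$. Take such a $k$ and write $v=xL_k+yR_k$, where $x,y\geq1$. With $z=\min\{x,y\}$ we also have
\[
 v=zM_k+(x-z)L_k+(y-z)R_k.
\]
This is the expansion of $v$ in the generators of $C_{k+1}$ if $k<n-1$, and in the generators of $D_{n-1}$ if $k=n-1$. Hence, for $t$ near $t_k$,
\[
 F_\al(t)=
 \begin{cases}
  x|L_k|^t+y|R_k|^t&\text{if }t\geq t_k,\\
  x|L_k|^t+y|R_k|^t+z\Delta_k(t)&\text{if }t\leq t_k.
 \end{cases}
\]
As $z\Delta_k'(t_k)>0$, the function $F_\al$ is not differentiable at $t_k$. So $t_k$ is exceptional.

Finally, $F_\al(t)=|v|^t$ for $t\leq1$. By Lemma \ref{lemma:analytic}, the point $1$ is standard if and only if this formula persists slightly to the right of $1$. In (2) we have $x\geq1$ and $|v|=x|M_{n-1}|+y|N_{n-1}|$. For $t>1$, the value given there is therefore strictly less than $|v|^t$ unless $(x,y)=(1,0)$. Thus $1$ is standard exactly when $v=M_{n-1}$.
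\end{proof}

\section{The number of exceptional points}\label{sect:growth}

\subsection{Tight partitions and proof of Theorem \ref{thm:many}}
Parametric integer programs can have exponentially many break points, as Carstensen \cite{Ca} showed. In \eqref{eqn:min}, however, we may choose nothing except the weights. We first choose real weights for which exactly $2^k$ partitions tie for the minimum. We then break the tie so that each of them wins for some $t$, and finally we approximate the weights by logarithms of primes.

Let $Q=\bZ/3\bZ$ and
\[
 P=\{(i,e,s):0\leq i<k,\ e\in\bZ/3\bZ,\ s\in\{0,1\}\}.
\]
Choose positive real numbers $y_{i,e}$ and $z_i$ which are linearly independent over $\bQ$. Define weights by
\[
 w_0(i,e,s)=y_{i,e}+sz_i,\qquad
 w_0(j)=A_j=\sum_{i=0}^{k-1}(y_{i,j-1}+y_{i,j+1}+z_i)\quad(j\in Q).
\]
These weights are pairwise distinct, and $w_0(P)=w_0(Q)$.

Let $0\leq r<2^k$, with binary expansion $r=\sum\epsilon_i2^i$. We define a partition $\pi_r$ of $P\cup Q$ into three blocks $B_j$, indexed by $j\in Q$. The block $B_j$ contains $j$ and, for each $i$, the two elements
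\begin{equation}\label{eqn:blocks}
 \begin{aligned}
 &(i,j+1,1)\ \text{ and }\ (i,j-1,0)&&\text{if }\epsilon_i=0,\\
 &(i,j-1,1)\ \text{ and }\ (i,j+1,0)&&\text{if }\epsilon_i=1.
 \end{aligned}
\end{equation}
We call the partitions $\pi_r$ \emph{tight}.

\begin{lemma}\label{lemma:tight}
For $t>1$ and every partition $\pi$ we have $f_\pi(w_0,t)\geq\sum_jA_j^t$, with equality if and only if $\pi$ is tight.
\end{lemma}

\begin{proof}
We have
\[
 f_\pi(w_0,t)\geq\sum_{B\in\pi}w_0(B\cap Q)^t\geq\sum_jA_j^t.
\]
The first inequality is an equality exactly when $w_0(B\cap P)\leq w_0(B\cap Q)$ for every block $B$. The second is an equality exactly when no block contains two elements of $Q$. Since $w_0(P)=w_0(Q)$, equality holds throughout if and only if $\pi$ consists of three blocks $B_j\ni j$ with $w_0(B_j\cap P)=A_j$.

Tight partitions have this property. Conversely, suppose that $\pi$ has it, and fix $i$. Comparing coefficients of $y_{i,e}$ shows that one of $(i,e,0)$ and $(i,e,1)$ lies in $B_{e-1}$ and the other in $B_{e+1}$. Comparing coefficients of $z_i$ shows that each block contains exactly one of the elements $(i,e,1)$. The map sending $e$ to the index of the block containing $(i,e,1)$ is therefore a permutation of $\bZ/3\bZ$ without fixed points. It must be $e\mapsto e-1$ or $e\mapsto e+1$, and these are the two cases of \eqref{eqn:blocks}.
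\end{proof}

\begin{prop}\label{prop:weights}
Let $J\subset(1,\infty)$ be a nonempty open interval. There are pairwise distinct positive weights $w$ on $P\cup Q$, and points $\tau_r\in J$ for $0\leq r<2^k$, such that
\begin{equation}\label{eqn:unique}
 f_{\pi_r}(w,\tau_r)<f_\pi(w,\tau_r)\quad\text{for every partition }\pi\neq\pi_r.
\end{equation}
\end{prop}

\begin{proof}
Choose $\tau^-<\tau<\tau^+$ in $J$, and choose real numbers $\gamma_j$ for $j\in Q$, not all zero, with
\[
 \sum_j\gamma_j=0\quad\text{and}\quad\sum_j\gamma_jA_j^{\tau-1}=0.
\]
For $u$ in a small interval about $0$, put
\[
 g(u,t)=\sum_j(A_j+\gamma_ju)^t.
\]
For $t>1$ this is a strictly convex function of $u$, and
\[
 \frac{\partial g}{\partial u}(0,t)=t\sum_j\gamma_jA_j^{t-1}.
\]
The $A_j$ are distinct, so the last sum is a nonzero exponential sum with three terms. It vanishes at $t=1$ and $t=\tau$. These zeros are therefore simple, and there are no others. It follows that $\partial g/\partial u$ takes opposite signs at $(0,\tau^-)$ and $(0,\tau^+)$.

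Since the $\gamma_j$ sum to zero, we can write $\gamma_j=d_{j-1}-d_j$ with real numbers $d_j$ indexed by $\bZ/3\bZ$. For $\delta>0$ define
\begin{align*}
 w(i,e,1)&=w_0(i,e,1)+2^i\delta\,d_e,\\
 w(i,e,0)&=w_0(i,e,0)-2^i\delta\,d_{e-1},\\
 w(j)&=A_j-2^k\delta\max_e|\gamma_e|.
\end{align*}
The total weight of the first pair in \eqref{eqn:blocks} changes by $2^i\delta(d_{j+1}-d_{j-2})=0$. That of the second pair changes by $2^i\delta(d_{j-1}-d_j)=2^i\delta\gamma_j$. The blocks of $\pi_r$ thus satisfy
\[
 w(B_j\cap P)=A_j+\gamma_jr\delta\geq w(j),
\]
and consequently
\begin{equation}\label{eqn:g}
 f_{\pi_r}(w,t)=g(r\delta,t).
\end{equation}

Now take $\delta$ so small that the following hold.
\begin{enumerate}
 \item The weights $w$ are positive and pairwise distinct.
 \item For $t\in[\tau^-,\tau^+]$, every tight partition has strictly smaller cost $f_\pi(w,t)$ than every partition which is not tight.
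 \item For each $r$, the derivative $\partial g/\partial u$ takes opposite signs at $(r\delta,\tau^-)$ and $(r\delta,\tau^+)$.
\end{enumerate}
Conditions (1) and (3) can be met by continuity, and (2) by Lemma \ref{lemma:tight} and compactness. By (3), there is a point $\tau_r\in(\tau^-,\tau^+)$ such that $\partial g/\partial u$ vanishes at $(r\delta,\tau_r)$. Strict convexity gives $g(r\delta,\tau_r)<g(r'\delta,\tau_r)$ for all $r'\neq r$. Together with \eqref{eqn:g} and (2), this proves \eqref{eqn:unique}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:many}]
Let $w$ and $\tau_r$ be as in Proposition \ref{prop:weights}. For large $\lambda$, Bertrand's postulate provides for each $x\in P\cup Q$ a prime $\ell_x$ with
\[
 \lambda w(x)\leq\log\ell_x\leq\lambda w(x)+\log2.
\]
These primes are distinct once $\lambda$ is large enough. The finitely many strict inequalities \eqref{eqn:unique} survive a small change in the weights, and they are unaffected when all the weights are multiplied by $\lambda$. So for large $\lambda$ they hold for the weights $\log\ell_x$. Put
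\[
 \al=\prod_{x\in P}\ell_x\Big/\prod_{x\in Q}\ell_x.
\]

Then $\pi_r$ is the only partition attaining the minimum in \eqref{eqn:min} at $t=\tau_r$. In particular the $2^k$ points $\tau_r$ are distinct, and each of them is standard. Suppose that no exceptional point lay between two of them. By Lemma \ref{lemma:analytic} a single partition would be optimal at both, which is impossible. Each of the $2^k-1$ gaps between consecutive points $\tau_r$ therefore contains an exceptional point.
\end{proof}

\subsection{The upper bound and proof of Theorem \ref{thm:growth}}
A set with $n$ elements has $n^{(1+o(1))n}$ partitions, so comparing the functions in \eqref{eqn:min} two at a time does not give an exponential bound. We instead divide a partition into a bounded number of pieces which can be optimized separately. A recursion of this kind was used by Gusfield \cite{G} for parametric shortest paths.

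\begin{lemma}\label{lemma:seven}
Let $\pi$ be a partition of a set $S$ with $n\geq1$ elements. Then $S$ is a disjoint union of at most seven sets, each of which is either a single block of $\pi$ with more than $n/4$ elements, or a union of blocks with at most $n/4$ elements in total.
\end{lemma}

\begin{proof}
Start with the blocks of $\pi$, and keep merging two sets as long as their union has at most $n/4$ elements. When this stops, any two of the sets have more than $n/4$ elements together. Eight sets would then contain more than $n$ elements.
\end{proof}

\begin{prop}\label{prop:recursion}
For $n\geq1$ we have
\[
 1+E(n)\leq2^{8n}\big(1+E(\lfloor n/4\rfloor)\big).
\]
\end{prop}

\begin{proof}
The right side increases with $n$, so it is enough to treat a positive rational number $\al$ with exactly $n$ prime factors. Let $S=P\cup Q$ index them as in \eqref{eqn:min}. For $T\subset S$, let $\al_T$ be the product of the primes indexed by $T\cap P$, divided by the product of those indexed by $T\cap Q$. Put
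\[
 H_T(t)=
 \begin{cases}
  F_{\al_T}(t)&\text{if }\#T\leq n/4,\\
  m(\al_T)^t&\text{if }\#T>n/4.
 \end{cases}
\]
There are $7^n$ ordered decompositions $\rho=(T_1,\dots,T_7)$ of $S$ into disjoint, possibly empty, subsets. For each of them let $G_\rho=H_{T_1}+\cdots+H_{T_7}$.

For every $t$, the number $G_\rho(t)$ is the cost of some partition of $S$, so $G_\rho(t)\geq F_\al(t)$. Applying Lemma \ref{lemma:seven} to a partition which is optimal at $t$ produces a $\rho$ with $G_\rho(t)\leq F_\al(t)$. Hence
\[
 F_\al=\min_\rho G_\rho.
\]

Remove from $(0,\infty)$ the exceptional points of all the $\al_T$ with $\#T\leq n/4$. If $X$ points are removed, then $X\leq2^nE(\lfloor n/4\rfloor)$, and we may assume that this is finite. Let $U$ be one of the $X+1$ remaining open intervals. By Lemma \ref{lemma:analytic}, each $G_\rho$ is given on $U$ by an exponential sum with at most $n$ terms. Two of these sums are either identical or agree at no more than $2n-1$ points. Away from such points their minimum is analytic. So the number of exceptional points of $\al$ in $U$ is at most
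\[
 \binom{7^n}{2}(2n-1)\leq n\,49^n-1.
\]
In total, $\al$ has at most $X+(X+1)(n\,49^n-1)=(X+1)\,n\,49^n-1$ exceptional points. The proposition follows, since $2^n\cdot n\,49^n\leq196^n\leq2^{8n}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:growth}]
The lower bound is trivial for $n<9$. For $n\geq9$ it is Theorem \ref{thm:many} with $k=\lfloor(n-3)/6\rfloor$. For the upper bound we show by induction that $1+E(n)\leq2^{11n}$ for all $n\geq0$. We have $E(0)=0$, and for $n\geq1$ Proposition \ref{prop:recursion} gives
\[
 1+E(n)\leq2^{8n}\cdot2^{11n/4}\leq2^{11n}.\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ca} P. J. Carstensen, \emph{Complexity of some parametric integer and network programming problems}, Math. Programming \textbf{26} (1983), 64--75.

\bibitem{Co} J. H. Conway, \emph{The Sensual (Quadratic) Form}, Carus Mathematical Monographs 26, Mathematical Association of America, 1997.

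\bibitem{DS} A. Dubickas and C. J. Smyth, \emph{On the metric Mahler measure}, J. Number Theory \textbf{86} (2001), 368--387.

\bibitem{FM} P. Fili and Z. Miner, \emph{Norms extremal with respect to the Mahler measure}, J. Number Theory \textbf{132} (2012), 275--300.

\bibitem{FS} P. Fili and C. L. Samuels, \emph{On the non-Archimedean metric Mahler measure}, J. Number Theory \textbf{129} (2009), 1698--1708.

\bibitem{GKP} R. L. Graham, D. E. Knuth and O. Patashnik, \emph{Concrete Mathematics}, 2nd ed., Addison-Wesley, 1994.

\bibitem{G} D. Gusfield, \emph{Sensitivity analysis for combinatorial optimization}, Ph.D. thesis, University of California, Berkeley, 1980.

\bibitem{JS} J. J. Jankauskas and C. L. Samuels, \emph{The $t$-metric Mahler measures of surds and rational numbers}, Acta Math. Hungar. \textbf{134} (2012), 481--498.

\bibitem{L} D. H. Lehmer, \emph{Factorization of certain cyclotomic functions}, Ann. of Math. (2) \textbf{34} (1933), 461--479.

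\bibitem{S1} C. L. Samuels, \emph{A collection of metric Mahler measures}, J. Ramanujan Math. Soc. \textbf{25} (2010), 433--456.

\bibitem{S2} C. L. Samuels, \emph{The parametrized family of metric Mahler measures}, J. Number Theory \textbf{131} (2011), 1070--1088.

\bibitem{S3} C. L. Samuels, \emph{Continued fraction expansions in connection with the metric Mahler measure}, Monatsh. Math. \textbf{181} (2016), 907--935.

\bibitem{S4} C. L. Samuels, \emph{Counting exceptional points for rational numbers associated to the Fibonacci sequence}, Period. Math. Hungar. \textbf{75} (2017), 221--243.

\end{thebibliography}

\end{document}
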